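# A short proof of the Biquard–Jardim theorem on doubly-periodic instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biquard and Jardim showed that an SU(2) instanton on $T^2\times\mathbb R^2$ with quadratic curvature decay is asymptotic to an explicit semisimple or nilpotent model. We give a self-contained proof. We average the connection over the three circles at infinity, in gauges defined by the holonomy, and then solve an ordinary differential equation for three vectors in $\mathbb R^3$. No Coulomb gauge, Fredholm theory or theory of harmonic bundles is used. In the nilpotent case the proof improves the error term from logarithmic to polynomial. It also exhibits a scale and a sign twist that are missing from the original statement.

## 1. The theorem

Let $T=\mathbb C/\Lambda$ have coordinate $z=x+iy$, and let $w=u+iv=re^{i\theta}$ be the coordinate on $\mathbb C$. Put $t=\ln r$. Give $T\times\mathbb C$ its flat metric and complex orientation. Define real 1-forms $\eta_j$, of length $1/r$, by
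$$\eta_1-i\eta_2=d\bar z/w,\qquad \eta_3=d\theta .$$
Let $\sigma=\operatorname{diag}(i,-i)$ and
$$e_1=\tfrac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad e_2=-\tfrac i2\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad e_3=-\tfrac12\sigma .$$
This basis identifies $\mathfrak{su}(2)$ with Euclidean $\mathbb R^3$, and the bracket with the cross product. The *semisimple* and *nilpotent* models are
$$A_0=d+\sigma\,(\lambda_1dx+\lambda_2dy+\mu_1\eta_1+\mu_2\eta_2+\alpha\,\eta_3),\tag{S}$$
$$A_0=d+\frac{e_1\eta_1+e_2\eta_2+e_3\eta_3}{\ln (r/r_0)},\tag{N}$$
where $\lambda_j,\mu_j\in\mathbb R$, $-\frac12\le\alpha<\frac12$ and $r_0>0$. The sign of $\theta$ in the $\mu$-terms follows the complex formula in [BJ, §5].

**Theorem.** *Let $A$ be a smooth anti-self-dual $SU(2)$ connection on $T\times\{r>R\}$ with $|F_A|=O(r^{-2})$. Then there are $\delta>0$ and a gauge near infinity in which*
$$A=A_0+a,\qquad |a|=O(r^{-1-\delta}),\qquad |\nabla_{A_0}a|=O(r^{-2-\delta}).$$
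*Here $A_0$ is either a model (S), or a model (N) tensored with a flat real line bundle.*

### Relation to the original statement

This is Theorem 0.1 of Biquard and Jardim [BJ], on which the other main results of that paper rest. The semisimple statement is identical to theirs. In the nilpotent case they state the weaker bounds
$$|a|=O\big(r^{-1}(\ln r)^{-1-\delta}\big),\qquad |\nabla_{A_0}a|=O\big(r^{-2}(\ln r)^{-2-\delta}\big),\tag{1}$$
and write (N) with $r_0=1$ and no twist.

One can arrange $r_0=1$ by choosing the unit of length. The twist consists of three signs. The two signs along $T$ are normalised away at the start of [BJ, Part I]. The third is the case of holonomy $-1$ in $\theta$, which is set aside in [BJ, §5]. The appendix shows that the statement is false without the scale and the twist, even for instantons defined on all of $T\times\mathbb C$.

### Previous proofs

The proof in [BJ] constructs a partial Coulomb gauge on the end, using weighted elliptic boundary problems, a continuity method and an approximation argument. This reduces $A$ to an approximate solution of Hitchin's equations. The proof then appeals to the analysis of singular harmonic bundles by Simpson [S] and Biquard [B], noting that their arguments tolerate the error.

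Mochizuki [M1] treats any rank and assumes only $L^2$ curvature. He uses the relative Fourier–Mukai transform, an extension theorem for the spectral curve, and an adaptation of the theory of wild harmonic bundles. We do not recover that generality. I know of no other proof.

### What is new

Both halves of the known proofs are replaced by direct arguments.

* Torus invariance up to $O(r^{-\infty})$ follows from interior derivative estimates and the Poincaré inequality on a circle (§3).
* The theory of harmonic bundles is replaced by one more averaging (§4) and the first integrals of the Euler top (§5).

Every gauge comes from an ODE or from diagonalising a matrix. I have not found the polynomial error term in the nilpotent case stated elsewhere.

The individual tools are familiar. Averaging over collapsed fibres comes from Cheeger–Fukaya–Gromov [CFG]. Holonomy frames are used for instantons with generic holonomy in [CLS, §4]. The complex flat connection in §4 is Hitchin's [H], and the weight argument there is Agmon's [A]. Nahm's equations are a well-known local model for tame singularities; see [GW].

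## 2. Preliminaries

The bundle is trivial, since the end retracts onto a 3-torus. We shrink the end freely, and $K$ denotes a constant that may change. Until the last step we allow gauge transformations with values in $SU(2)/\{\pm1\}$. They act on connection forms as usual. Using one amounts to tensoring with a flat real line bundle and making an ordinary gauge transformation.

We use three elementary facts.

**(F1)** Consider any connection, unitary or not, on a cylinder with coordinates $(\tau,s)$, where $s$ is periodic. If $H(\tau,s)$ is the holonomy of the $s$-circle based at $(\tau,s)$, then
$$\partial_\tau\operatorname{tr}H=-\oint\operatorname{tr}(F_{\tau s}H)\,ds .$$

**(F2)** A function on the end with gradient $O(r^{-2})$ is a constant plus $O(r^{-1})$. To see this, integrate along rays and within the level sets of $r$.

**(F3)** Suppose that a tensor $f$ and each of its covariant derivatives, for a unitary connection, are bounded. Taylor's formula along segments, in a parallel frame, gives
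$$|\nabla f(p)|^2\le K\sup_{B_1(p)}|f|,\qquad |f(p)|^6\le K\int_{B_1(p)}|f|^2 .$$
So superpolynomial or exponential decay of $f$, pointwise or in local $L^2$ norms, implies pointwise decay of the same kind for every derivative.

**Lemma 1.** *Under the hypotheses of the theorem,*
$$|\nabla^kF|=O(r^{-2-k})\quad\text{for all }k\ge0.\tag{2}$$

*Proof.* This is Bernstein's standard argument. Lift $A$ to $\mathbb R^4$ and rescale a ball of radius $r/2$ to unit size. The curvature is then uniformly bounded. We bound $f_k=|\nabla^kF|^2$ on successively smaller balls.

Differentiating the Bochner formula $\nabla^*\nabla F=F*F$ gives
$$\nabla^*\nabla\,\nabla^kF=\sum_{i+j=k}\nabla^iF*\nabla^jF,$$
where $*$ denotes a bilinear expression with constant coefficients. On a ball where $f_0,\dots,f_{k-1}$ are bounded, and with $\Delta=\sum\partial_j^2$, this gives
$$\Delta f_{k-1}\ge 2f_k-K,\qquad \Delta f_k\ge2f_{k+1}-K(1+f_k).$$
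Since $|df_k|^2\le4f_kf_{k+1}$, a cutoff function $\beta$ satisfies $\Delta(\beta^2f_k)\ge-K(1+f_k)$. Thus $\beta^2f_k+K_1f_{k-1}+K_2|p|^2$ is a subharmonic function of $p$ for suitable $K_1,K_2$. The maximum principle bounds $f_k$ where $\beta=1$. ∎

The next lemma applies both to $T\times\{r>R\}$ and to the flat cylinder $Z=(t_0,\infty)\times S^1\times T$. Use affine coordinates, one of which, $s$, has period $2\pi$. Write $\bar f$ for the mean of $f$ over $s$, and $f^\perp=f-\bar f$. Write $\|f\|$ for the $L^2$ norm on the $s$-circle through a given point, and $\iota_s$ for contraction with $\partial_s$.

**Lemma 2 (averaging).** *Let $A$ be an $SU(2)$ connection with each $\nabla^kF$ bounded. Suppose that the holonomies of the $s$-circles all avoid a fixed neighbourhood of $-1$, or all avoid a fixed neighbourhood of $1$. Then there is a gauge in which $A_s$ is bounded and independent of $s$. In this gauge put $a=A-\bar A$ and $D=\nabla_{\bar A}$, so that $D_s=\nabla_s$. Then:*

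*(a) $|f|\le K\|D_sf\|$ for every $\mathfrak{su}(2)$-valued tensor with $\bar f=0$;*

*(b) $D_sa=(\iota_sF)^\perp$;*

*(c) each $D^ka$ is bounded.*

*The gauge transformation is independent of any other coordinate of which $A$ is independent. It is diagonal if $A$ is diagonal.*

*Proof.* Solve $\partial_sP+A_sP=0$ with $P|_{s=0}=1$. By hypothesis $P|_{s=2\pi}=\pm\exp(-2\pi\Xi)$ with a fixed sign. Here $\Xi$ is a smooth $\mathfrak{su}(2)$-valued function of the other coordinates, with eigenvalues $\pm i\xi$ and $\sup|\xi|<\frac12$. The transformation $g=P\exp(s\Xi)$ is periodic up to sign and changes $A_s$ to $\Xi$. It visibly has the last two properties.

(a) On the Fourier mode $n\neq0$, the skew-Hermitian operator $D_s=\partial_s+\operatorname{ad}\Xi$ has eigenvalues $in$ and $i(n\pm2\xi)$. These are bounded away from zero, so $\|f\|\le K\|D_sf\|$. The pointwise bound follows from $|\partial_s|f||\le|D_sf|$.

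(b) We have $a_s=0$ and $F_{sj}=D_sA_j-\partial_j\Xi$. The mean-zero part of this identity is (b). Its mean is $\iota_sF_{\bar A}=\overline{\iota_sF}$.

(c) Suppose that $D^ja$ is bounded for $j<k$. Since $D=\nabla-\operatorname{ad}a$, the tensors $D^iF$ are bounded for $i\le k$. So are the $D^i(\iota_sF_{\bar A})$, because $D$ commutes with averaging. Hence
$$D_sD^ka=(D^k\iota_sF)^\perp+\sum_{i+j=k-1}D^i(\iota_sF_{\bar A})*D^ja$$
is bounded. Apply (a) to $D^ka$. ∎

## 3. Averaging over the torus

Call a tensor *negligible* if it and all its covariant derivatives are $O(r^{-m})$ for every $m$. Changing a connection that satisfies (2) by a negligible form preserves (2) and the notion of negligibility. It changes the curvature negligibly.

**Proposition 3.** *In some gauge, $A$ differs by a negligible form from $A'+\Gamma$, where*
$$A'=B+\Phi_1dx+\Phi_2dy,\qquad\Gamma=\sigma(\lambda_1dx+\lambda_2dy).$$
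*Here $A'$ is a $T$-invariant connection satisfying (2), its self-dual curvature is negligible, and $\Phi_j=O(r^{-1})$. Either $\Gamma=0$ or $A'$ is diagonal.*

*Proof.* Choose linear coordinates $s_1,s_2$ on $T$ of period $2\pi$, and let $s=s_1$. By (F1) and (F2), the trace of the $s$-holonomy converges at infinity. So Lemma 2 applies. Iterating (a) and then using (b), we get
$$|a|\le K_k\|D_s^{k+1}a\|=K_k\|(\nabla_s^k\iota_sF)^\perp\|=O(r^{-2-k})\quad\text{for every }k .$$
By (c) and (F3), $a$ is negligible. Replace $A$ by $\bar A$ and repeat with $s=s_2$. The result is a $T$-invariant connection $B+\Phi_1dx+\Phi_2dy$.

For such a connection $\nabla_j\Phi_1=F_{jx}$ and $\nabla_j\Phi_2=F_{jy}$ in all four directions $j$. By (F2), each $|\Phi_i|$ is a constant plus $O(r^{-1})$. If both constants vanish, take $\Gamma=0$.

Otherwise, say, $\Phi_1=h\nu$, with $|\nu|=1$ and $h$ tending to a positive limit. Then $\nabla\Phi_1=dh\,\nu+h\nabla\nu$ and $\nabla\nu\perp\nu$. On invariant tensors, $\nabla_x$ is the cross product with $h\nu$. So for all $k\ge1$,
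$$h^{k+1}|\nabla\nu|=|\nabla_x^k\nabla\Phi_1|=O(r^{-2-k}).$$
By (F3), $\nabla\nu$ is negligible. Subtracting the negligible form $[\nu,\nabla\nu]$ from the connection makes $\nu$ parallel.

Circle bundles over an annulus are trivial, so there is a $T$-invariant gauge in which $\nu=e_3$. The connection is now diagonal. By (F2) its components satisfy $\Phi_j=\lambda_j\sigma+O(r^{-1})$. Subtracting $\Gamma$ changes neither the curvature nor its covariant derivatives, and leaves the required $A'$. ∎

## 4. Averaging over the third circle

Write $A'=B+\phi_1\eta_1+\phi_2\eta_2$, so that $\phi_1+i\phi_2=w(\Phi_1+i\Phi_2)$. Define a $T$-invariant connection
$$C=B+\phi_1dx+\phi_2dy$$
on the cylinder $Z$ with metric $dt^2+d\theta^2+dx^2+dy^2$. The passage from $A'$ to $C$ commutes with $T$-invariant gauge transformations. In this section $\nabla$ and $F$ refer to $C$, and $\approx$ means equality up to $O(e^{-t})$.

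We have $\nabla_{A'}^k\Phi_j=O(r^{-1-k})$ for $k\geq 0$. Together with (2), this shows that $\phi_1,\phi_2,F$ and all their covariant derivatives are bounded on $Z$.

The self-dual curvature of $A'$ has components $(\nabla_u+i\nabla_v)(\Phi_1+i\Phi_2)$ and $(F_B)_{uv}+[\Phi_1,\Phi_2]$. Multiplied by $r^2$, they become the corresponding components for $C$; this is the conformal invariance of Hitchin's equations. So $F^+\approx0$ and $\nabla F^+\approx0$. Explicitly,
$$\nabla_t\phi_1\approx\nabla_\theta\phi_2,\qquad\nabla_t\phi_2\approx-\nabla_\theta\phi_1,\qquad F_{t\theta}\approx-[\phi_1,\phi_2].\tag{3}$$
The Bianchi identity gives
$$d_CF=0,\qquad d_C^*F=2d_C^*F^+\approx0.\tag{4}$$

**Step 1: $F\to0$.** Since $\nabla_j\phi_1=F_{jx}$ and $\nabla_j\phi_2=F_{jy}$, equation (4) gives $\nabla^*\nabla\phi_i\approx0$. Hence the function $f(t)=\frac12\oint(|\phi_1|^2+|\phi_2|^2)\,d\theta$ satisfies
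$$f''\approx\oint(|\nabla\phi_1|^2+|\nabla\phi_2|^2)\,d\theta\approx\oint|F|^2d\theta .$$
The second relation uses $F_{t\theta}\approx-F_{xy}$. As $f'$ is bounded, $F\in L^2(Z)$. By (F3), $F\to0$.

**Step 2: the $\theta$-holonomy $H(t)$ does not accumulate at both $1$ and $-1$.** By (3),
$$[\nabla_t+i\phi_2,\ \nabla_\theta+i\phi_1]=F_{t\theta}+[\phi_1,\phi_2]+i(\nabla_t\phi_1-\nabla_\theta\phi_2)\approx0 .$$
The holonomy $M(t)$ of $\nabla_\theta+i\phi_1$ is bounded because $\phi_1$ is. So $\operatorname{tr}M(t)$ converges, by (F1). Since $\nabla_\theta\phi_1\to0$, computing in a $\nabla_\theta$-parallel frame gives
$$M(t)=H(t)\exp\big(-2\pi i\phi_1(t,0)\big)+o(1).$$
The exponent is Hermitian and traceless, so the exponential has trace at least $2$. If $H$ accumulates at $1$, then $\lim\operatorname{tr}M\ge2$. If it accumulates at $-1$, then $\lim\operatorname{tr}M\le-2$. These cannot both hold.

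We may therefore apply Lemma 2 with $s=\theta$, and write $C=\bar C+c$ and $D=\nabla_{\bar C}$.

**Step 3: $c$ and $Dc$ decay exponentially.** Put $G=F^\perp$. By Lemma 2(a) and (b),
$$|c|\le K\|G\|.\tag{5}$$
In particular $F_{\bar C}=\bar F-\overline{c\wedge c}\to0$. The operator $\mathcal D=d_{\bar C}+d_{\bar C}^*$ commutes with averaging. So (4), (5) and Step 1 give
$$\|\mathcal DG\|\le\|\mathcal DF\|\le K\big\|\,|c|\,|F|\,\big\|+Ke^{-t}\le o(1)\|G\|+Ke^{-t}.$$

Let $\chi(t)$ be a Lipschitz function supported in $t\ge t_1$, with $\chi$ and $\chi'$ decaying exponentially. Lemma 2(a) and the Weitzenböck formula $\mathcal D^2=D^*D+F_{\bar C}*$ give
$$\int_Z\chi^2|G|^2\le K\int_Z|D(\chi G)|^2\le K\int_Z(\chi'^2+\varepsilon\chi^2)|G|^2+K\int_Z\chi^2e^{-2t}.$$
Here $K$ is independent of $\chi$ and $t_1$, and $\varepsilon\to0$ as $t_1\to\infty$.

Fix $t_1$ and $\delta\in(0,1)$ with $K(\delta^2+\varepsilon)\le\frac12$. Take $\chi=\beta(t)\,e^{\delta(n-|t-n|)}$, where $\beta$ is a fixed cutoff equal to $1$ for $t\ge t_1+1$. In that region $|\chi'|=\delta\chi$, so the corresponding part of the first term on the right can be absorbed on the left. The remaining terms are bounded independently of $n$. Letting $n\to\infty$ gives
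$$\int_Ze^{2\delta t}|G|^2<\infty .$$
Now (5), Lemma 2(c) and (F3) prove the claim.

Finally, remove the $dt$-component of $\bar C$ by a gauge transformation depending only on $t$. Then
$$\bar C=d+X_1(t)\,dx+X_2(t)\,dy+X_3(t)\,d\theta$$
with bounded $X_j$. By Step 3, $F_{\bar C}=F+O(e^{-\delta t})$ after decreasing $\delta$. So (3) and Step 1 give the perturbed Nahm equations
$$X_i'=-X_j\times X_k+O(e^{-\delta t}),\qquad X_j\times X_k\to0\qquad(i,j,k\text{ cyclic}).\tag{6}$$

## 5. The ordinary differential equation

**Lemma 4.** *Let $X_1,X_2,X_3$ be bounded $\mathbb R^3$-valued functions satisfying (6). After a constant rotation, $X-X^0$ and its derivative decay exponentially, where either*
$$X^0=(\mu_1\sigma,\mu_2\sigma,\alpha\sigma)\qquad\text{or}\qquad X^0=\frac{(e_1,e_2,e_3)}{t-t_*}$$
*for some real constants $\mu_1,\mu_2,\alpha$ or $t_*$.*

*Proof.* Both choices of $X^0$ solve Nahm's equations exactly, so the estimate for the derivative follows from that for $X-X^0$. Put
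$$V=\det(X_1,X_2,X_3),\qquad S=\sum_{j<k}|X_j\times X_k|^2,\qquad \rho=\Big(\tfrac13\sum|X_i|^2\Big)^{1/2}.$$
Equation (6) gives
$$V'=-S+O(e^{-\delta t}),\qquad (X_i\cdot X_j)'=-2V\delta_{ij}+O(e^{-\delta t}).$$
So the traceless part of the Gram matrix converges to a constant matrix $Q$, and
$$X_i\cdot X_j=\rho^2\delta_{ij}+Q_{ij}+O(e^{-\delta t}).\tag{7}$$

*Case $Q\ne0$.* Here $\max_i|X_i|$ is bounded away from zero for large $t$. The identity $(X_i\times X_j)\times(X_i\times X_k)=VX_i$ then gives $|V|\le KS$. Since $V\to0$,
$$I(t):=\int_t^\infty S=V(t)+O(e^{-\delta t})\le-KI'(t)+Ke^{-\delta t}.$$
Hence $I$ decays exponentially. By Cauchy–Schwarz on unit intervals, so does $\int_t^\infty|X'|$. Thus $X$ converges exponentially. The three limits have vanishing cross products, so a rotation makes them multiples of $\sigma$.

*Case $Q=0$.* Where $\rho>0$ we have $|\rho'|\le K\rho^2+Ke^{-\delta t}$. So at any late time with $\rho=e^{-\delta t/4}$, the function $\rho e^{\delta t/4}$ has positive derivative. Therefore either $\rho<e^{-\delta t/4}$ for all large $t$, or $\rho>e^{-\delta t/4}$ for all large $t$. In the first case take $X^0=0$.

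In the second case, (7) says that the vectors $Y_i=X_i/\rho$ are orthonormal up to $O(e^{-\delta t}\rho^{-2})$, which tends to zero. So $Y_j\times Y_k=\pm Y_i+O(e^{-\delta t}\rho^{-2})$, with a sign that is constant by continuity. Now (6) reads $X'=\mp\rho X+O(e^{-\delta t})$. This gives $\rho'=\mp\rho^2+O(e^{-\delta t})$, and then
$$(1/\rho)'=\pm1+O(e^{-\delta t/2}),\qquad Y'=O(e^{-3\delta t/4}).$$
Since $\rho>0$, the upper sign holds. Thus $1/\rho=t-t_*+O(e^{-\delta t/2})$, and $Y$ converges exponentially to a positively oriented orthonormal basis. Rotate this basis to $(e_1,e_2,e_3)$. ∎

## 6. End of the proof

If $\Gamma\neq0$, then $A'$ and all the gauge transformations of §4 are diagonal. In that case the $X_j$ are multiples of $\sigma$, so the first alternative of Lemma 4 holds with no rotation. In all cases, therefore, our gauge transformations fix $\Gamma$. Put
$$A_0=d+\Gamma+\sum_jX^0_j\eta_j .$$
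This has the form (S), or the form (N) with $r_0=e^{t_*}$.

Return from $C$ to $A'$. By Step 3 and Lemma 4,
$$a':=A'+\Gamma-A_0=a_0\,dt+\sum_ja_j\eta_j ,$$
where the coefficients depend only on $(t,\theta)$. They and their first derivatives in $t$ and $\theta$ are $O(e^{-\delta t})=O(r^{-\delta})$, for some $\delta>0$.

The forms $dt,\eta_j$ have length $1/r$ and derivatives $O(r^{-2})$. Also $\sum X_j^0\eta_j=O(r^{-1})$, and $\Gamma$ commutes with the coefficients of $a'$. Hence
$$|a'|=O(r^{-1-\delta}),\qquad|\nabla_{A_0}a'|=O(r^{-2-\delta}).$$
Adding the negligible form from Proposition 3 gives the same bounds for $a=A-A_0$.

It remains to account for signs. Our total gauge transformation changes by factors $(-1)^{m_1},(-1)^{m_2},(-1)^{m_3}$ around the circles $s_1,s_2,\theta$. In case (N), these define the flat real line bundle in the statement. In case (S), compose with
$$\exp\big(\tfrac12\sigma(m_1s_1+m_2s_2+m_3\theta)\big).$$
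The resulting transformation is single-valued. The extra factor only conjugates $a$ and shifts $\lambda_1,\lambda_2,\alpha$. We can choose $m_3$ within its parity class so that $-\frac12\le\alpha<\frac12$. This proves the theorem. ∎

**Remark.** Biquard and Jardim note that $|F_A|=O(r^{-1-\epsilon})$ suffices when the limiting holonomy along $T$ is not central; see also [J, Proposition 2]. This follows here too. For $0<\epsilon<1$, the proof of Lemma 1 on balls of radius $r^{(1+\epsilon)/2}$ gives $|\nabla^kF|=O(r^{-(1+\epsilon)(1+k/2)})$. Section 3 then goes through with $\Phi_j=O(r^{-\epsilon})$, and $A'$ is diagonal. Thus $F_B$ and $\partial_{\bar w}(\Phi_1+i\Phi_2)$ are negligible. Cauchy's formula gives $d\Phi_j=O(r^{-2})$, so $|F_A|=O(r^{-2})$ and the theorem applies.

## Appendix. The scale and the twist cannot be omitted

Nothing in this appendix is used in the proof above.

### The scale

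For the model (N), with $\tau=\ln(r/r_0)$, direct computation gives
$$r^4|F|^2=4(\tau^{-1}+\tau^{-2})^2+2\tau^{-4}.$$
So an instanton of type (N) satisfies
$$r^2|F_A|=2t^{-1}+2(1+\ln r_0)\,t^{-2}+O(t^{-3}).$$
A perturbation obeying (1) changes $r^2|F|$ by $o(t^{-2})$. Hence (1) holds for only one value of $r_0$. Rescaling $T\times\mathbb C$ changes that value.

If one insists on the model with $r_0=1$, the theorem gives the first bound in (1) with $\delta=1$. It gives the second provided that only the coefficients of $a$ in the coframe $dt,\eta_j$ are differentiated.

### The twist

For each integer $m\ge2$ we construct an instanton of type (N) on all of $T\times\mathbb C$ whose $\theta$-holonomy tends to $(-1)^{m-1}$. Tensoring with flat real line bundles on $T$ then realises all eight twists. We use two published results.

* **Existence** [M2, Theorem 1.2]. Let $\mathcal E$ be a holomorphic $SL_2$-bundle on $T\times\mathbb C$. Let $h_0$ be a metric of determinant one that is Hermitian–Einstein outside a compact set. Suppose every saturated rank-one subsheaf $L$ has degree $i\int\Lambda F(h_0|_L)<0$, the value $-\infty$ being allowed. Then there is a Hermitian–Einstein metric $h=h_0b$ with $\det b=1$, with $b^{\pm1}$ bounded, and with $\bar\partial b\in L^2$.
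* **Interior estimate** [BS, Proposition 1], [JW, Appendix C]. Let $h_0$ and $h_0b$ be metrics with $\Lambda F=0$ on a holomorphic bundle over the unit ball in $\mathbb C^2$. Then bounds on $F(h_0)$ and $b^{\pm1}$ imply bounds on each $\nabla_{h_0}^kb$ at the centre.

*The bundle.* Take (N) with $r_0=1$, twisted by $(-1)^{m-1}$ in $\theta$. It has the frame
$$f_1=\big(w^{(m-1)/2}t^{-1/2},\,0\big),\qquad f_2=\big(0,\,w^{-(m-1)/2}t^{1/2}\big),$$
in which $\bar\partial f_1=0$ and $\bar\partial f_2=f_1\,d\bar z/(2w^m)$.

Let $U\subset T$ be a small disc about $0$. Define $\mathcal E$ by gluing trivial bundles on $(T\setminus0)\times\mathbb C$ and $U\times\mathbb C$, identifying the standard frame of the first with $(z,\kappa w^m),(0,1/z)$ in the second. The first vector is a global section vanishing only at the origin. Over $w\ne0$ it exhibits $\mathcal E$ as an extension of $\mathcal O$ by $\mathcal O$ with cocycle $1/(\kappa w^mz)$.

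The cocycle $1/z$ is nonzero in $H^1(T,\mathcal O)$. So, for a suitable constant $\kappa\ne0$, the bundle $\mathcal E$ agrees with the twisted model near infinity, and the global section is $f_1$. Extend the model metric to a metric $h_0$ of determinant one.

*Stability.* Near infinity $|f_1|^2=r^{m-1}/\ln r$, so $\mathcal Of_1$ has negative degree by Stokes' theorem. Any other saturated rank-one subsheaf has degree at most $-1$ on almost every fibre $T_w$, because the extension there is nonsplit. By the Chern–Weil formula, its orthogonal projection $\pi$ has $\int_{T_w}|\bar\partial\pi|^2$ bounded away from zero for large $r$. Its degree on $T\times\mathbb C$ is therefore $-\infty$. So $h=h_0b$ exists. Let $A$ be its Chern connection.

*Asymptotics.* The interior estimate on lifted balls of radius $r/2$ gives $\nabla^kb=O(r^{-k})$. Since $\nabla b\in L^2$, the rescaled form of (F3) improves this to $\nabla b=o(r^{-1})$ and $\nabla^2b=o(r^{-2})$. Hence $F_A=o(r^{-2})$, and the three holonomies of $A$ tend to $1,1,(-1)^{m-1}$.

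If $A$ were of type (S), it would have $\mu=0$ and trivial limit on $T$. Then $\bar\partial|_{T_w}$ would have norm $O(r^{-1-\delta})$ on a two-dimensional space of sections. But for $h_0$, Fourier series give
$$\|\bar\partial f\|_{L^2(T_w)}\ge\frac{\|f\|_{L^2(T_w)}}{K\,r\ln r}$$
on the orthogonal complement of $f_1$, which has codimension one. Since $h$ and $h_0$ are comparable, this is a contradiction. By the theorem, $A$ is of type (N).
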